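# Definable components over the real additive group: o-minimality or arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolich, Miller, Savatovsky and Thamrongthanyalak proved that an expansion of $(\mathbb R,<,+)$ by boolean combinations of open sets, in which components of definable sets are definable, is o-minimal or defines a copy of $(\mathbb N,+,\cdot)$. We prove this for every expansion of $(\mathbb R,<,+)$ and refine the conclusion into four strictly increasing levels. At the top level, one dense and codense set forces every bounded projective set to be definable. We also show that definability of path components and quasicomponents does not imply definability of connected components.

## 1. Introduction

Throughout, $\mathcal R$ is an expansion of $(\mathbb R,<,+)$, and "definable" allows parameters. Following [DMST], $\mathcal R$ is **PCC**, **CC** or **QCC** if every path component, connected component or quasicomponent, respectively, of every definable set is definable. We say that $\mathcal R$ **has definable components** if it has at least one of these three properties.

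### Previous results

The main theorem of [DMST] is the following.

> **Theorem** [DMST, Theorem 1.2]. Suppose that $\mathcal R$ is an expansion of $(\mathbb R,<,+)$ *by boolean combinations of open sets* and has definable components. Then either $\mathcal R$ is o-minimal, or there is a strictly increasing $\sigma\colon\mathbb N\to\mathbb R$ such that $\{(\sigma(m),\sigma(n)):m\mid n\}$ is definable.

The hypothesis on the generators is used to produce an infinite definable discrete set. It excludes the non-o-minimal structures with o-minimal open core, such as expansions by generic predicates [DMS], which define no such set. Proposition 1.4 of [DMST] obtains the same copy of divisibility from a definable strictly increasing self-map $f$, with $f(x)>x$, of a nonempty set with empty interior. A general dense and codense set comes with no such map.

The later work I know of concerns examples. Savatovsky showed that $(\mathbb R,+,\cdot,2^{\mathbb Z})$ is not CC [S, Example 79]. Fujita proved that every d-minimal expansion of the real field has a d-minimal CC expansion [F]. I know of no earlier strengthening of the theorem above.

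### New results

A **scale** is a strictly monotone map $\sigma\colon\mathbb N\to\mathbb R$ with definable range. It is **null** if it decreases to $0$. A subset of $\mathbb N^k\times\mathbb R^m$ is **$\sigma$-definable** if applying $\sigma$ to its first $k$ coordinates gives a definable set. When $\mathcal R$ has definable components, this notion does not depend on the scale (Lemma 2.2).

**Theorem A.** *Let $\mathcal R$ be any expansion of $(\mathbb R,<,+)$ that is PCC, CC or QCC.*

1. *If $\mathcal R$ is not o-minimal, then it has a scale $\sigma$, and addition and multiplication on $\mathbb N$ are $\sigma$-definable.*
2. *If $\mathcal R$ is not locally o-minimal, then it has a null scale $\sigma$, and every subset of $\mathbb N$ that is $\Sigma^1_1$ relative to a $\sigma$-definable subset of $\mathbb N$ is $\sigma$-definable.*
3. *If $\mathcal R$ defines an uncountable subset of $\mathbb R$ with empty interior, then some $\sigma$-definable $Z\subseteq\mathbb N\times\mathbb R$ has every subset of $\mathbb N$ as a fibre. Thus $\mathcal R$ interprets full second-order arithmetic.*
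4. *If $\mathcal R$ defines a set that is dense and codense in some open interval, then it defines every bounded projective subset of every $\mathbb R^n$.*

Since $\sigma$ can be replaced by $-\sigma$, part (1) is the theorem of [DMST] with the hypothesis on the generators removed.

**Corollary B.**

1. *An expansion of $(\mathbb R,<,+)$ with decidable theory has definable components if and only if it is o-minimal.*
2. *If an expansion of the real field has definable components, then either it defines $\mathbb Z$, or every definable subset of $\mathbb R$ has interior or is nowhere dense.*

*Proof.* O-minimal structures have all three properties [DMST, Proposition 1.1]. A structure that defines a copy of $(\mathbb N,+,\cdot)$, even with parameters, has an undecidable theory. This gives (1). For (2), apply Theorem A(4) to $\{1/n:n\geq1\}$. ∎

Let $\mathcal I$ be the family of subsets of $\mathbb N$ computable from some finite iterate of the hyperjump of $\emptyset$. Here the hyperjump of $R$ is the complete $\Pi^1_1(R)$ set. In Theorem A(2), all members of $\mathcal I$ are $\sigma$-definable.

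**Theorem C.**

1. *Some expansion of $(\mathbb R,<,+)$ is PCC, CC and QCC, defines a Cantor set, and defines no set that is dense and codense in an interval.*
2. *Some expansion of $(\mathbb R,<,+)$ is PCC and QCC, has the null scale $\sigma(n)=2^{-n}$, and has exactly $\mathcal I$ as its family of $\sigma$-definable subsets of $\mathbb N$.*
3. *In every CC expansion of $(\mathbb R,<,+)$ with a null scale $\sigma$, some $\sigma$-definable subset of $\mathbb N$ lies outside $\mathcal I$. Hence PCC and QCC together do not imply CC.*

Consequently no hypothesis in Theorem A yields the conclusion of the next part. For A(1), use the locally o-minimal structure $(\mathbb R,<,+,\mid)$ of [DMST, Proposition 1.8]. For A(2) and A(3), use C(2) and C(1). Theorem C(3) also proves two of the non-implications suspected in [DMST]. I do not settle the other four.

### Methods and credit

The main difficulty is A(4) for CC and QCC. Components and quasicomponents are closed, so a construction based on a dense set may merge all the orbits one wants to distinguish. We use van der Waerden's theorem to find a definable dense set with enough holes to keep some orbits apart.

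Encoding recursion by components is the idea of [DMST]. Defining projective sets from an enumerated dense set follows the approach of [HT]. Part A(3) builds on [HW], where a Cantor set alone yields the monadic second-order theory of the successor function. Connectedness has been related to $\Sigma^1_1$ and $\Pi^1_1$ sets in other settings [B, G]. The examples are modelled on [FM, FKMS]. The proofs below use only textbook results.

Strings, tuples and rationals are identified with natural-number codes when needed. We use the normal form for $\Sigma^1_1$ sets [Sa]: if $P\subseteq\mathbb N$ is $\Sigma^1_1(R)$, then there are nonempty trees $T_e\subseteq\mathbb N^{<\mathbb N}$, uniformly computable from $R$, such that $e\in P$ if and only if $T_e$ has an infinite branch.

## 2. Graphs as definable spaces

Let $V\subseteq\mathbb R^n$ and $G\subseteq V\times\mathbb R^n$. Add the diagonal of $V$ to $G$, and put
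$$X(V,G)=(V\times\mathbb R^n\times\{0\})\ \cup\ (G\times[0,1))\ \cup\ (\mathbb R^n\times V\times\{1\}).$$
Write its points as $(x,y,s)$. For $v\in V$, the subset
$$H_v=(\{v\}\times\mathbb R^n\times\{0\})\cup(\{(v,v)\}\times[0,1])\cup(\mathbb R^n\times\{v\}\times\{1\})$$
is path connected. For $(v,w)\in G$, the segment $\{(v,w)\}\times[0,1)$ starts in $H_v$. If $w\in V$, its other endpoint lies in $H_w$.

**Lemma 2.1.** *Let $V$ and $G\subseteq V^2$ be definable. Every class of the equivalence relation generated by $G$ is definable in each of these cases:*

*(a) $V$ is discrete and $\mathcal R$ has definable components;*

*(b) $V$ is totally disconnected and $\mathcal R$ is PCC.*

*Proof.* Label $(x,y,s)\in X(V,G)$ by the class of $x$ if $s<1$, and by the class of $y$ if $s>0$. The two rules agree on their overlap. The points with a given label form a path-connected set.

The coordinates $x$ and $y$ are continuous maps into $V$ on the open subsets $\{s<1\}$ and $\{s>0\}$, respectively. In case (a) the label is therefore locally constant, so its fibres are the components of all three kinds. In case (b) it is locally constant along every path, so its fibres are the path components. In both cases the fibres are definable. Pull them back by $v\mapsto(v,v,0)$. ∎

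The first assertion of the next lemma is essentially [DMST, Proposition 1.5].

**Lemma 2.2.** *Suppose $\mathcal R$ has definable components and $\sigma$ is a scale. Then addition and multiplication on $\mathbb N$ are $\sigma$-definable. If $\tau$ is another scale, then $\sigma(n)\mapsto\tau(n)$ is definable.*

*Proof.* The range of a scale is discrete and has a definable successor function. Apply Lemma 2.1(a) to the copy of $\mathbb N^3$ with edges
$$(a,b,c)\text{ to }(a,b+1,c+1),\qquad (a,0,a)\text{ to }(0,0,0).$$
The class of $(0,0,0)$ is the graph of addition. The edges from $(a,b,c)$ to $(a,b+1,c+a)$ and from $(a,0,0)$ to $(0,0,0)$ then give multiplication. For the last assertion, join $(\sigma(m),\tau(n))$ to $(\sigma(m+1),\tau(n+1))$. ∎

Thus every relation arithmetical in a $\sigma$-definable subset of $\mathbb N$ is $\sigma$-definable.

**Lemma 2.3.** *If $\mathcal R$ defines a bounded open subset of $\mathbb R$ with infinitely many components, then it has a null scale. The same holds if it defines an infinite, bounded, nowhere dense subset of $\mathbb R$.*

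*Proof.* The set of lengths of the components is definable. Only finitely many components are longer than any given $\varepsilon>0$, so this set is the range of a null scale. For the second assertion, take the complement of the closure in a large bounded open interval. ∎

For CC and QCC, the following lemma replaces Lemma 2.1(b).

**Lemma 2.4.** *Suppose $\mathcal R$ is CC or QCC. Let $V\subseteq\mathbb R^n$, $G\subseteq V\times\mathbb R^n$ and $\emptyset\ne S\subseteq V$ be definable. Call an open set $U\subseteq\mathbb R^n$, not necessarily definable, a* barrier *if*
$$U\cap S=\emptyset,\qquad \partial U\cap V=\emptyset,\qquad v\in U\iff w\in U\ \text{ for all }(v,w)\in G.$$
*There is a definable $C$ with $S\subseteq C\subseteq V$ such that:*

*(i) if $(v_j,w_j)\in G$, $v_j\in C$, and $(v_j,w_j)\to(x,w)\in\mathbb R^n\times V$, then $w\in C$;*

*(ii) $C$ is disjoint from every barrier.*

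*Proof.* Let $X=X(V,G\cup S^2)$. The sets $H_v$ with $v\in S$ lie in one path component. Let $Y$ be the component containing them if $\mathcal R$ is CC, and the quasicomponent containing them otherwise. Then $Y$ is definable, closed in $X$, and a union of path components. Put
$$C=\{v\in V:H_v\subseteq Y\}.$$

In (i), the points $(v_j,w_j,1-1/j)$ lie in $Y$ and converge to $(x,w,1)\in H_w$. Hence $H_w\subseteq Y$.

For (ii), define a function on $X$ by $1_U(x)$ for $s<1$ and by $1_U(y)$ for $s>0$. The first and third barrier conditions make this well defined. It is locally constant, because $x\in V$ when $s<1$, $y\in V$ when $s=1$, and $V$ misses $\partial U$. So it is constant on $Y$, with value $0$. ∎

## 3. Dense and codense sets

In this section, suppose that $\mathcal R$ defines a set that is dense and codense in an interval. After a translation and a rational dilation, we have a definable partition
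$$I=(-1,1)=A_0\sqcup A_1$$
into two dense sets. The first lemma makes no assumption about components.

**Lemma 3.1.** *There is a definable dense $B\subseteq(0,1)$ such that, for every $N\ge1$, some $t\in(0,1/N)$ satisfies $t,2t,\dots,Nt\notin B$.*

*Proof.* Suppose not. Translating and dilating gives the following statement.

$(*)$ If $r>0$ is rational and a definable set $E$ is dense in $(p,p+r)$, then there is $M\geq 1$ such that, for every $t\in(0,r/M)$, one of $p+t,\dots,p+Mt$ lies in $E$.

By the Baire category theorem we may assume that $A_0$ is not meagre. Consider the definable sets
$$E_N=\{p\in A_0:\ \forall t\in(0,1/N)\ \ \exists i\in\{1,\dots,N\}\ \ p+it\in A_1\}.$$
By $(*)$ applied to $A_1$, they cover $A_0$. So some $E_N$ is dense in an interval $(p,p+r)$ with $r$ rational. Let $M$ be given by $(*)$ for this set and interval.

By van der Waerden's theorem, there is $W$ such that every $M$-colouring of $\{1,\dots,W\}$ has a monochromatic arithmetic progression with $N+1$ terms. Choose $\eta>0$ with $MW\eta<\min(r,1/N)$. Colour each $k\le W$ by some $j\in\{1,\dots,M\}$ with $p+jk\eta\in E_N$.

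Let $k,k+d,\dots,k+Nd$ have colour $j$, where $d\geq1$. Put $p'=p+jk\eta$ and $t=jd\eta$. Then $0<t<1/N$, and
$$p',\ p'+t,\ \dots,\ p'+Nt\in E_N\subseteq A_0.$$
But $p'\in E_N$ requires one of these points to lie in $A_1$, a contradiction. ∎

For the rest of the section, assume also that $\mathcal R$ has definable components.

**Lemma 3.2.** *$\mathcal R$ has a null scale.*

*Proof.* Suppose first that $\mathcal R$ is PCC. The set $(A_0\times\{0\})\cup(A_1\times\{1\})$ is totally disconnected and in definable bijection with $I$. So Lemma 2.1(b) applies to every definable graph on $I$. Join each $y$ to $y/2$. The class of $1/2$ is $\{2^{-n}:n\ge1\}$.

Now suppose that $\mathcal R$ is CC or QCC.

*Step 1: a bounded definable open subset of $\mathbb R^3$ with infinitely many components.* Take $B$ from Lemma 3.1 and put
$$\Omega=\{(y,z,w):0<z<y<w<1\},\qquad T(y,z,w)=(4y,z,w),$$
$$W_k=\{(y,z,w)\in\Omega:4^kz<y<2\cdot4^kz\}.$$
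Let $C$ be given by Lemma 2.4 for
$$V=\Omega\cap B^3,\qquad G=\{(v,Tv):v\in V,\ Tv\in\Omega\},\qquad S=V\cap W_0.$$

We claim that $V\cap W_k\subseteq C$ for every $k$. This holds for $k=0$. If $u\in V\cap W_{k+1}$, then $T^{-1}u$ lies in the open set $W_k$. It is therefore a limit of points $v_j\in V\cap W_k$ with $Tv_j\in\Omega$. Induction and property (i) give $u\in C$. It follows that $W_k\subseteq\overline C$ for all $k$.

Given $n\ge1$, take $t$ from Lemma 3.1 for $N=5\cdot4^n$, and put
$$U_n=\bigcup_{k=0}^{n-1}(11\cdot4^kt,\ 12\cdot4^kt)\times(4t,\ 5t)\times(4\cdot4^nt,\ 5\cdot4^nt)\ \subseteq\ \Omega.$$
We check that $U_n$ is a barrier.

- On the $k$-th box, $2\cdot4^k<y/z<3\cdot4^k$. Hence $U_n\cap S=\emptyset$.
- Every boundary point has a coordinate in $\{t,2t,\dots,Nt\}$. Hence $\partial U_n\cap V=\emptyset$.
- $T$ maps each box other than the last onto the next. It maps the last box into $\{y>w\}$, and $T^{-1}$ maps the first box into $\{y<z\}$. Both regions miss $\Omega$. Hence $v\in U_n\iff Tv\in U_n$ whenever $v,Tv\in\Omega$.

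So the definable open set $O=\Omega\setminus\overline C$ contains every $U_n$. The continuous function $y/z$ on $O$ omits each interval $(4^k,2\cdot4^k)$ and takes a value in each interval $(2\cdot4^k,3\cdot4^k)$. Thus $O$ has infinitely many components.

*Step 2: a countably infinite, bounded, definable subset of $\mathbb R$.* Let $\rho$ be the distance to $\mathbb R^3\setminus O$ in the maximum norm. The set $M$ of positive local maximum values of $\rho$ is bounded and definable. It is countable, because each such value is the maximum of $\rho$ on a rational box.

On each component of $O$, the function $\rho$ attains a positive maximum. These maxima are the radii of disjoint open cubes in a bounded set, so they tend to $0$. Hence $M$ is infinite.

*Step 3: the scale.* If $M$ is nowhere dense, apply Lemma 2.3. Otherwise, rescaling gives a countable definable dense $V'\subseteq(0,1)$. Let $C'$ be given by Lemma 2.4 for $V'$, the edges $(y,y/4)$ with $y\in V'$, and $S=V'\cap(1/2,1)$. As in Step 1, $\overline{C'}$ contains every interval $(4^{-k}/2,\,4^{-k})$.

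Since $V'$ is countable, there are $1/4<a<b<1/2$ such that no $4^{-k}a$ or $4^{-k}b$ lies in $V'$. Then $\bigcup_{k\ge0}(4^{-k}a,4^{-k}b)$ is a barrier. So $(0,1)\setminus\overline{C'}$ has infinitely many components, and Lemma 2.3 applies. ∎

Fix a null scale $\sigma$. Let $Q$ be the set of dyadic rationals in $[0,1)$, regarded as a set of codes.

**Lemma 3.3.** *The map $Q\to\mathbb R$ sending a code to its value is $\sigma$-definable.*

*Proof.* For $i\in\{0,1\}$ let $h_i(y)=(y+i)/2$, so that $h_i(I)\subseteq I$. For a binary string $u=u_1\dots u_n$ and $0\le k\le n$, put
$$g_{u,k}=h_{u_k}\circ\dots\circ h_{u_1},\qquad \operatorname{val}(u)=g_{u,n}(0),$$
where $g_{u,0}$ is the identity. As a map to codes, $\operatorname{val}$ is a computable surjection onto $Q$. So it suffices to show that $\operatorname{val}$ is $\sigma$-definable as a real-valued function.

If $\mathcal R$ is PCC, then Lemma 2.1(b) applies to graphs on $\sigma(\mathbb N)\times I$, as in the previous proof. Join $(u,y)$ to $(ui,h_i(y))$. The class of $(\emptyset,0)$ is the graph of $\operatorname{val}$.

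Suppose that $\mathcal R$ is CC or QCC. Consider all triples $(u,c,k)$, where $u$ is a binary string of some length $n$, $c=(c_0,\dots,c_n)\in\{0,1\}^{n+1}$, and $0\le k\le n$. Write $[u,c,k]$ for the image under $\sigma$ of the code of the triple. Apply Lemma 2.4 to the following data.

- $V$ consists of the points $([u,c,k],y)$ with $y\in A_{c_k}$.
- For $k<n$, $G$ joins such a point to $([u,c,k+1],h_{u_{k+1}}(y))$.
- $S$ consists of the points of $V$ with $k=0$ and $y<0$.

By density, property (i) and induction on $k$, the resulting set $C$ contains every point $([u,c,k],y)\in V$ with $y\in g_{u,k}((-1,0))$. Hence
$$s(u,c):=\sup\{y:([u,c,n],y)\in C\}\ \ge\ \operatorname{val}(u).$$

Now fix $u$ and $b\in(0,1)$. Choose $c$ so that $g_{u,k}(b)\notin A_{c_k}$ for every $k\le n$. Let $J_k$ be an open interval around $[u,c,k]$ whose closure contains no other point of $\sigma(\mathbb N)$. Then
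$$\bigcup_{k\le n}J_k\times(g_{u,k}(b),\infty)$$
is a barrier. Indeed, it misses $S$ because $b>0$, its boundary misses $V$ by the choice of $c$, and it respects $G$ because the $h_i$ are strictly increasing. So $s(u,c)\le g_{u,n}(b)$.

Letting $b\to0$ gives $\operatorname{val}(u)=\inf_c s(u,c)$, which is a $\sigma$-definable function of $u$. ∎

The next lemma does not use the sets $A_0,A_1$.

**Lemma 3.4.** *If some bounded, strictly increasing $m\colon Q\to\mathbb R$ is $\sigma$-definable, then there is a set $Z$ as in Theorem A(3).*

*Proof.* Put $(n,x)\in Z$ if there is a largest natural number $j<4^{n+1}$ with $m(j/4^{n+1})\le x$, and this $j$ is odd. Given $S\subseteq\mathbb N$, let
$$r=\sum_{n\in S}4^{-n-1},\qquad x=\sup\{m(q):q\le r\}.$$
For $q\in Q$ we have $m(q)\le x$ if and only if $q\le r$. So $(n,x)\in Z$ if and only if $\lfloor4^{n+1}r\rfloor$ is odd, that is, if and only if $n\in S$. ∎

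**Proof of Theorem A(4).** By Lemmas 3.2–3.4, every relation on $\mathbb N$ is $\sigma$-definable. So is a computable enumeration $(B_j)$ of the open boxes in $\mathbb R^n$ with vertices in $Q^n$. Every $G_\delta$ subset of $(0,1)^n$ has the form
$$\bigcap_i\ \bigcup_{j:\,(i,j)\in S}B_j$$
for some $S\subseteq\mathbb N^2$, and is therefore definable. The projective subsets of the cubes $(0,1)^n$ are generated from their $G_\delta$ subsets by projections and complements. Translation and rational dilation give all bounded projective sets. ∎

## 4. The remaining parts of Theorem A

Assume that $\mathcal R$ has definable components.

### Existence of scales, and Theorem A(1)

If some definable set is dense and codense in an interval, Lemma 3.2 gives a null scale. Otherwise every definable subset of $\mathbb R$ has nowhere dense boundary.

In that case, if $\mathcal R$ is not locally o-minimal, some such boundary has an accumulation point, and Lemma 2.3 gives a null scale. If $\mathcal R$ is locally o-minimal but not o-minimal, some such boundary is infinite, closed and discrete. Its positive or negative part is then the range of a scale.

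Together with Lemma 2.2, this proves A(1) and the first assertion of A(2).

For the rest of A(2), fix a null scale $\sigma$ and a $\sigma$-definable family of nonempty trees $T_e$. We must show that
$$P=\{e:T_e\text{ has an infinite branch}\}$$
is $\sigma$-definable.

### Theorem A(2) for PCC

For a string $s$ of length $k$, define a horizontal line in $\mathbb R^3$ by
$$L_s=\begin{cases}\{\sigma(s)\}\times\mathbb R\times\{\sigma(k)\}&k\text{ even},\\ \mathbb R\times\{\sigma(s)\}\times\{\sigma(k)\}&k\text{ odd}.\end{cases}$$
If $t$ is a child of $s$, let $J_t$ be the unique vertical segment joining $L_s$ to $L_t$. Let $Y_e$ be the union of the origin, the lines $L_t$ for $t\in T_e$, and the segments $J_t$ for nonempty $t\in T_e$. The set
$$X=(\mathbb R\times L_\emptyset)\ \cup\ \bigcup_e\bigl(\{\sigma(e)\}\times Y_e\bigr)$$
is definable. It suffices to show that $z_e=(\sigma(e),0,0,0)$ lies in the path component of the plane $\mathbb R\times L_\emptyset$ exactly when $e\in P$.

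Given a branch $f$ of $T_e$, descend the segments $J_{f|k}$ in order, moving between them along the lines $L_{f|k}$. The codes of the strings $f|k$ are distinct, so $\sigma(f|k)\to0$. This polygonal curve converges to the origin and gives the required path.

Conversely, take a path from the plane that first reaches $z_e$ at time $1$. Just before time $1$, its height (last coordinate) is less than $\sigma(0)$. Its first coordinate then lies in the discrete set $\sigma(\mathbb N)$, so it equals $\sigma(e)$. Its height is therefore positive there and tends to $0$.

Fix $k$. A point of $Y_e$ with height in $(0,\sigma(k))$ lies on $L_t$ or $J_t$ for some $t$ of length greater than $k$. The string $t|k$ is a well-defined, locally constant function of the point. Indeed, a small neighbourhood of a point of $L_t$ meets only $L_t$, $J_t$ and segments $J_{t'}$ for children $t'$ of $t$. A small neighbourhood of a non-endpoint of $J_t$ meets only $J_t$.

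So $t|k$ is eventually constant along the path. As $k$ varies, these eventual values form a branch of $T_e$. ∎

### Networks, and Theorem A(2) for CC and QCC

A **network** is a countable set of nodes with a set of arrows $a\to_n b$, where $n\in\mathbb N$. For a set $K$ of nodes, call $\chi\colon K\to\{0,1\}$ **continuous** if for each $a\in K$ there is $n_0$ such that
$$a\to_n b,\quad n\ge n_0,\quad b\in K\quad\Longrightarrow\quad\chi(b)=\chi(a).$$
Call $K$ **connected** if every such function is constant. Two nodes are **linked** if they lie in a common connected set. They are **separated** if some continuous function on the whole network distinguishes them. Separated nodes are not linked.

Being linked is an equivalence relation with connected classes. If $a\to_n b_n$ for infinitely many $n$, and these $b_n$ lie in one class, then $a$ lies in that class. To add an **edge** between $a$ and $b$ means to add $a\to_n b$ for every $n$. This forces $\chi(a)=\chi(b)$ whenever both values are defined.

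**Lemma 4.1.** *Let $(N_e,p_e,q_e)$ be a $\sigma$-definable family of networks with two distinguished nodes. If $\mathcal R$ is CC, then $\{e:p_e,q_e\text{ are linked}\}$ is $\sigma$-definable. If $\mathcal R$ is QCC, then $\{e:p_e,q_e\text{ are separated}\}$ is $\sigma$-definable.*

*Proof.* Take the disjoint union of the $N_e$, and join a new node $o$ to every $p_e$ by an edge. A continuous function on a subset of $N_e$ containing $p_e$ extends continuously outside $N_e$ by its value at $p_e$. Hence $q_e$ is linked to, or separated from, $o$ exactly when it is linked to, or separated from, $p_e$ in $N_e$.

Let $V$ consist of the points
$$v_a=(\sigma(a),0,0)\ \text{ for nodes }a,\qquad v_{a,n,b}=(\sigma(a),\sigma(n),\sigma(n+b))\ \text{ for arrows }a\to_n b.$$
The points $v_{a,n,b}$ are isolated in $V$. The sets $\{v_a\}\cup\{v_{a,n,b}:n\ge n_0\}$ form a neighbourhood basis at $v_a$.

Let $G$ join each $v_{a,n,b}$ to $v_b$, and put $X=X(V,G)$. The classes of this graph correspond to the nodes. So the label from the proof of Lemma 2.1 is a map $\lambda$ from $X$ onto the nodes, with path-connected fibres.

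Every continuous map $\lambda^{-1}(K)\to\{0,1\}$ thus has the form $\chi\circ\lambda$. Using the open cover $\{s<1\},\{s>0\}$, we see that $\chi\circ\lambda$ is continuous exactly when the induced function on the points of $V$ with labels in $K$ is continuous. By the description of the neighbourhoods, this means that $\chi$ is continuous in the network sense.

So the component of $X$ containing $H_{v_o}$ is the preimage of the nodes linked to $o$. Its quasicomponent is the preimage of the nodes not separated from $o$. ∎

Write $s^\frown n$ for the string $s$ followed by $n$. For $E\subseteq\mathbb N^{<\mathbb N}$, let $N^\forall(E)$ have nodes $l_s,r_s$ for all strings $s$, with:

- edges between $l_s$ and $l_{s^\frown0}$, and between $r_{s^\frown n}$ and $l_{s^\frown(n+1)}$;
- arrows $r_s\to_n l_{s^\frown n}$;
- an edge between $l_s$ and $r_s$ whenever $s\in E$.

**Lemma 4.2.** *If every $f\in\mathbb N^{\mathbb N}$ has an initial segment in $E$, then $l_\emptyset,r_\emptyset$ are linked. Otherwise they are separated.*

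*Proof.* Suppose $l_{s^\frown n}$ and $r_{s^\frown n}$ are linked for all $n$. Then $l_s$ is linked to every $l_{s^\frown n}$, and hence to $r_s$. So if $l_\emptyset,r_\emptyset$ are not linked, we can recursively choose $f$ such that no pair $l_{f|k},r_{f|k}$ is linked. This $f$ has no initial segment in $E$.

Now let $f$ be any sequence with no initial segment in $E$. For initial segments $s$ of $f$, put $\chi(l_s)=0$ and $\chi(r_s)=1$. For any other $s$, give both nodes the value $0$ if $s$ branches off to the left of $f$, and the value $1$ if it branches off to the right. Then $\chi$ agrees across all edges, and $\chi(r_s)=\chi(l_{s^\frown n})$ for all large $n$. So $\chi$ is continuous and separates $l_\emptyset$ from $r_\emptyset$. ∎

Applying both lemmas to the networks $N^\forall(\mathbb N^{<\mathbb N}\setminus T_e)$ shows that $P$ is $\sigma$-definable. This completes A(2).

### Theorem A(3)

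If the given set is somewhere dense, apply Lemmas 3.2–3.4. Otherwise $\mathcal R$ defines an uncountable, compact, nowhere dense set $K\subseteq\mathbb R$, and A(2) applies.

Let $M$ be the discrete definable set of midpoints of the bounded gaps of $K$. Order $M$ by decreasing gap length, breaking ties from left to right. This definable order has type $\omega$. Apply Lemma 2.1(a) to the simultaneous successor graph on $\sigma(\mathbb N)\times M$. We obtain a $\sigma$-definable bijection $\mu\colon\mathbb N\to M$. Write $i\prec j$ if $\mu(i)<\mu(j)$.

The set $K$ contains a Cantor set. The bounded gaps of that Cantor set are ordered like $\mathbb Q$, and each contains a gap of $K$. So $Q$ order-embeds in $(\mathbb N,\prec)$.

The embeddings are the branches of a tree computable from $\prec$. Its leftmost branch is computable from the set of extendible nodes, which is $\Sigma^1_1(\prec)$. By A(2), this branch is $\sigma$-definable. Compose it with $\mu$ and apply Lemma 3.4. ∎

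## 5. Proof of Theorem C

### A family of structures

Fix a compact set $D\subseteq\mathbb R$ containing $0$ such that every Minkowski sum
$$F=q_1D+\dots+q_kD\qquad(q_i\in\mathbb Q)$$
is nowhere dense. These sums are compact, and any two are contained in a third.

An **arrangement** in $\mathbb R^n$ is a pair $(L,F)$, where $L$ is a finite set of rational linear forms and $F$ is such a sum. Write $x\sim x'$ if $\ell(x)-a$ and $\ell(x')-a$ have the same sign for all $\ell\in L$ and $a\in F$. The equivalence classes, called **faces**, are convex.

**Lemma 5.1.** *For every arrangement in $\mathbb R^{m+n}$ there is an arrangement in $\mathbb R^m$ with the following property. Whenever $c\sim c'$, some homeomorphism $H$ of $\mathbb R^n$ satisfies $(c,x)\sim(c',H(x))$ for all $x$.*

*Proof.* First consider an arrangement in $\mathbb R^k\times\mathbb R$, with coordinates $(x,y)$. Rescale the forms and enlarge $F$ to obtain a refinement whose forms are some forms in $x$ alone, together with $y-\varphi(x)$ for $\varphi$ in a nonempty finite set $\Phi$. In $\mathbb R^k$, take the forms in $x$ alone, the differences of members of $\Phi$, and the sum $F-F$.

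Put $Z_x=\bigcup_{\varphi\in\Phi}(\varphi(x)+F)$. If $x\sim x'$, then
$$\varphi(x)+a\mapsto\varphi(x')+a$$
is a well-defined increasing bijection $Z_x\to Z_{x'}$. Extend it affinely on bounded gaps and by translations on the two unbounded gaps. This gives an increasing homeomorphism $g_{x,x'}$ of $\mathbb R$, with inverse $g_{x',x}$, such that $(x,y)\sim(x',g_{x,x'}(y))$.

We check that $g_{x,x'}(y)$ is jointly continuous. Let $(x_j,x_j')\to(x,x')$, with all these pairs equivalent, and write $g_j,g$ for the corresponding maps. Let $y\notin Z_x$, and let $\alpha$ be a finite endpoint of its gap. Since $Z_{x_j}\to Z_x$ in the Hausdorff metric, the corresponding endpoints $\alpha_j=\varphi_j(x_j)+a_j$ tend to $\alpha$.

Every subsequence has a further subsequence on which $\varphi_j=\varphi$ is constant and $a_j\to a\in F$. Along it,
$$g_j(\alpha_j)=\varphi(x_j')+a_j\to\varphi(x')+a=g(\alpha).$$
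Hence $g_j(y)\to g(y)$. Monotone functions that converge on a dense set to a continuous function converge locally uniformly. This proves joint continuity.

The lemma follows by induction on $n$, extending $H$ to
$$(x,y)\mapsto\bigl(H(x),\,g_{(c,x),(c',H(x))}(y)\bigr).\qquad∎$$

Let $\mathcal S$ consist of all sets that are unions of faces of a single arrangement. It is closed under boolean operations, products and permutations of coordinates. By Lemma 5.1 it is also closed under projections. It contains equality, the order, the graph of addition, and $D$. So in the structure with basic relations $\mathcal S$, the definable sets are exactly the fibres $X_c$ with $X\in\mathcal S$.

### Theorem C(1)

Take $D=\{\sum_{n\ge1}\varepsilon_n2^{-n^2}:\varepsilon_n\in\{0,1\}\}$, a Cantor set. A sum of $k$ rational multiples of $D$ is covered by $2^{kn}$ intervals of length $O(2^{-n^2})$. It is therefore compact and of measure zero, hence nowhere dense.

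Each $X_c$ is a union of fibres of faces, and these fibres are convex. A component of any of the three kinds is a union of some of them, so it is definable.

If $X_c\subseteq\mathbb R$, its boundary lies in the finite union of the sets $\{y:\ell(c,y)\in F\}$, over the forms $\ell$ that depend on $y$. So its boundary is nowhere dense. ∎

### Theorem C(2)

Take $D=\{0\}\cup\{2^{-n}:n\in\mathbb N\}$. Each sum $F$ is now a compact, computably enumerable set of rationals, and $\sim$ is arithmetical on rational points.

Each face, and each fibre of a face over a rational point, is given by finitely many rational linear equations and strict inequalities. Such a set is the union of the convex hulls of its finite sets of rational points. In particular, it has a rational point if it is nonempty.

Let $\mathcal S'$ consist of the members of $\mathcal S$ whose set of rational points belongs to $\mathcal I$. Rational points of a projection have rational preimages, so $\mathcal S'$ has the same closure properties as $\mathcal S$. Let $\mathcal R'$ be the structure with basic relations $\mathcal S'$. Its definable sets are the fibres of members of $\mathcal S'$.

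Fix $X\in\mathcal S'$ with $X\subseteq\mathbb R^{m+n}$, and fix $c\in\mathbb R^m$. Put $R=X\cap\mathbb Q^{m+n}$. Refine an arrangement for $X$ so that $L$ contains the coordinate functions and $D\subseteq F$. Lemma 5.1 gives a rational $c'$ and a homeomorphism $H$ with $(c,x)\sim(c',H(x))$ for all $x$. In particular, $H(X_c)=X_{c'}$.

If $n=1$, then $H$ fixes $D$ pointwise. Hence
$$\{k:2^{-k}\in X_c\}=\{k:2^{-k}\in X_{c'}\}\in\mathcal I.$$
Conversely, $\{2^{-k}:k\in S\}\in\mathcal S'$ for every $S\in\mathcal I$. So the $\sigma$-definable subsets of $\mathbb N$ are exactly the members of $\mathcal I$.

For general $n$, consider the convex hulls of finite subsets of $\mathbb Q^n$ that lie in the fibre over $c'$ of a single face. Those contained in $X_{c'}$ form a list $\mathcal K_1$ covering $X_{c'}$. The others form a list $\mathcal K_0$ whose union is its complement. Both lists are arithmetical in $R$. For rational $r,r'\in X_{c'}$ we have the following descriptions.

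- They lie in the same path component exactly when some path in $\mathbb R^n$ joining them misses every member of $\mathcal K_0$.
- They lie in different quasicomponents exactly when there are disjoint open sets $O\ni r$ and $O'\ni r'$ in $\mathbb R^n$ whose union contains every member of $\mathcal K_1$.

The second description uses the fact that a clopen partition of a subspace of a metric space extends to a pair of disjoint open sets.

Code paths by rapidly converging sequences of rational polygonal paths, and open sets by lists of rational boxes. By compactness, both conditions are arithmetical in the codes and $R$. Their existential quantifications are therefore $\Sigma^1_1(R)$.

Let $P$ be a path component or quasicomponent of $X_c$, and put $P'=H(P)$. Then $P'$ is a union of fibres of faces, so it has a rational point. By the descriptions above, $P'\cap\mathbb Q^n\in\mathcal I$.

Let $Y$ be the union of the faces meeting $\{c'\}\times P'$. Each of them meets this set in a rational point. So the set of rational points of $Y$ is arithmetical in $P'\cap\mathbb Q^n$, and $Y\in\mathcal S'$. Finally $Y_{c'}=P'$, so $Y_c=P$. Thus $\mathcal R'$ is PCC and QCC. ∎

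### Theorem C(3)

Let $\Lambda$ be the set of $e$ such that the nodes $0$ and $1$ are linked in the $e$-th computably enumerable network on $\mathbb N$. By Lemma 4.1, $\Lambda$ is $\sigma$-definable in every CC structure with a null scale.

We show that every member of $\mathcal I$ is many-one reducible to $\Lambda$. Since $\mathcal I$ is closed under the Turing jump, this implies $\Lambda\notin\mathcal I$. We need two more facts about networks.

Fix a computable surjection $\pi\colon\mathbb N\to\mathbb N$ with infinite fibres, and apply it to strings entrywise. For $E\subseteq\mathbb N^{<\mathbb N}$, let $N^\exists(E)$ have a node $o$ and nodes $o_t,x_t,y_t$ for all strings $t$, with:

- edges between $o$ and each $o_t$;
- arrows $o_t\to_n y_{t^\frown n}$ and $x_t\to_n y_{t^\frown n}$;
- an edge between $x_t$ and $y_t$ whenever $\pi(t)\in E$.

**Lemma 5.2.** *The nodes $o,y_\emptyset$ are linked if and only if some $f\in\mathbb N^{\mathbb N}$ has all its initial segments in $E$.*

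*Proof.* Given $f$, let $K$ consist of $o$ and the nodes $o_t,x_t,y_t$ for which $\pi(t)$ is an initial segment of $f$. For each such $t$, infinitely many $y_{t^\frown n}$ lie in $K$. Every continuous $\chi$ on $K$ therefore satisfies
$$\chi(y_t)=\chi(x_t)=\chi(o_t)=\chi(o).$$
So $K$ is connected.

Conversely, let $K$ be connected and contain $o$ and $y_t$. Then $\pi(t)\in E$, since otherwise the indicator of $\{y_t\}$ is continuous on $K$. Also some $y_{t^\frown n}$ lies in $K$, since otherwise the indicator of $\{x_t,y_t\}\cap K$ is continuous. Starting at $y_\emptyset$, we obtain $f$ recursively. ∎

**Lemma 5.3.** *Let $M$ be a network with a sequence of pairs of nodes $(a_i,b_i)$, and let $(N_i,p_i,q_i)$ be networks with distinguished nodes. Form two networks:*

- *$M^*$ is the disjoint union of $M$ and the $N_i$, with edges joining $a_i$ to $p_i$ and $b_i$ to $q_i$.*
- *$M'$ is $M$ with an edge between $a_i$ and $b_i$ whenever $p_i,q_i$ are linked in $N_i$.*

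*Then two nodes of $M$ are linked in $M^*$ if and only if they are linked in $M'$.*

*Proof.* Take a connected set in $M'$. For each new edge with both ends in it, adjoin a connected subset of $N_i$ containing $p_i,q_i$. The result is connected in $M^*$.

Conversely, let $K$ be a class of linked nodes in $M^*$ that meets $M$. Then $a_i\in K\iff p_i\in K$, and $b_i\in K\iff q_i\in K$. Let $\chi$ be continuous on $K\cap M$ in $M'$. It suffices to extend $\chi$ continuously over each $K\cap N_i$, matching values across the two attaching edges. The extension to $K$ must then be constant.

A constant works on $K\cap N_i$ unless $a_i,b_i\in K$ and $\chi(a_i)\ne\chi(b_i)$. In that case $p_i,q_i$ are not linked in $N_i$, so $K\cap N_i$ carries a nonconstant continuous function $\psi$. If $\psi(p_i)=\psi(q_i)$, extending $\psi$ by this value would disconnect $K$. So $\psi(p_i)\ne\psi(q_i)$, and either $\psi$ or $1-\psi$ is the required extension. ∎

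Suppose that $R\subseteq\mathbb N$ and its complement are many-one reducible to $\Lambda$, and let $P$ be $\Sigma^1_1(R)$. We can write
$$e\in P\iff\exists f\ \forall k\ \ f|k\in E_e,$$
where membership in $E_e$ is decided uniformly with at most one query to $R$. To see this, let $f$ code both a $\Sigma^1_1$ witness and a guess at the characteristic function of $R$. At each length, check the computable condition on the witness and the guess, and check only the last guessed bit against $R$.

It follows that $\{(e,s):s\in E_e\}$ and its complement are many-one reducible to $\Lambda$. Use these reductions and Lemma 5.3 to replace every conditional edge in
$$N^\exists(E_e)\qquad\text{and}\qquad N^\forall(\mathbb N^{<\mathbb N}\setminus E_e)$$
by a computably enumerable network. The resulting networks are computably enumerable uniformly in $e$. By Lemmas 5.2 and 4.2, both $P$ and its complement are many-one reducible to $\Lambda$.

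The hypothesis on $R$ holds for $R=\emptyset$. By induction it holds for every finite iterate of the hyperjump, and then for every member of $\mathcal I$. ∎

**Remark.** Addition cannot be omitted from Theorem A. By Cantor's back-and-forth theorem, the automorphisms of $(\mathbb R,<,\mathbb Q)$ fixing a given finite set have finitely many orbits on each $\mathbb R^n$, and these orbits are definable. Automorphisms are homeomorphisms. So a component of a definable set, of any of the three kinds, is invariant under the automorphisms that fix the parameters and one of its points. Hence $(\mathbb R,<,\mathbb Q)$ is PCC, CC and QCC, as suspected in [DMST, 3.5]. It is not o-minimal. It has no scale, because the terms of a scale would lie in distinct orbits.
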